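\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lmm}{Lemma}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\Z{{\mathbb Z}}
\def\Pr{{\mathbf P}}
\def\E{{\mathbf E}}
\def\1{{\mathbf 1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Bin}{Bin}
\def\eps{\varepsilon}
\let\phi=\varphi
\def\qed{\hfill$\square$\medskip}
\def\pf{\noindent{\it Proof.} }

\begin{document}

\title{Limit shapes for Bulgarian solitaire\\ with an arbitrary set of picked levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In generalized Bulgarian solitaire with $N$ cards, each card lying at one of a prescribed set of levels is picked with probability~$p$, and the picked cards form a new pile. We show that the stationary configuration is close to an explicit profile, with an error bound that holds uniformly in~$p$ and in the set of levels. This proves the three conjectures of Eriksson, Jonsson and Sj\"ostrand on random $q$-proportion solitaire, under the necessary condition $pN\to\infty$. For $p=1$ we show that every recurrent configuration interlaces a stable one, which settles their conjecture on recurrent configurations.
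\\[0.3cm]
{\bf Keywords:} limit shape, integer partition, Etienne diagram, stationary measure, recurrent configuration
\end{abstract}

\section{Introduction and results}
\label{s_intro}

Fix a number $p\in(0,1]$ and a set $\Lambda$ of positive integers containing~$1$, whose elements we call {\it marked levels}. The following game is played with $N$ cards arranged in piles. Count the levels in each pile from the bottom. In one move, every card at a marked level is picked with probability~$p$, independently of the others. The remaining cards close up, and the picked ones make a new pile. A pile of size~$h$ thus loses $\Bin(\sigma(h),p)$ cards, where
\[
\sigma(h)=|\Lambda\cap[1,h]|.
\]
Ordinary Bulgarian solitaire is the case $\Lambda=\{1\}$, $p=1$. Its cycles consist of staircases with at most one extra card per pile, see \cite{AD,Br,E,GH}. Games with a general rule~$\sigma$ were introduced by Olson~\cite{O}, and the rules that come from a set~$\Lambda$ are the {\it well-behaved\/} rules of Eriksson, Jonsson and Sj\"ostrand~\cite{EJS1}. The main example is the {\it $q$-proportion\/} rule $\sigma(h)=\lceil qh\rceil$, where $0<q\leq1$.

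For $p=1$, the limit shapes of stable configurations (fixed points) were characterized in~\cite{EJS1}. The game need not reach a fixed point even when one exists, and the authors conjectured that recurrent configurations (periodic points) always have the same limit shape as stable ones. They verified this for the $q$-proportion rule, obtaining a triangle when $q^2N\to0$ and an exponential curve when $q^2N\to\infty$.

For $p<1$, limit shapes have been found in two situations. Popov~\cite{P} obtained a triangle for $\Lambda=\{1\}$ and fixed~$p$. For the $q$-proportion rule, Eriksson, Jonsson and Sj\"ostrand~\cite{EJS2} obtained the curve~$e^{-x}$ when $pq\to0$ and $pq^2N/\log N\to\infty$ (see~\cite{EJS0} for $q=1$). In Section~7 of~\cite{EJS2} they made three conjectures: the shape is still exponential if only $pq^2N\to\infty$; it is triangular if $pq^2N\to0$; and it is piecewise linear if $pq^2N$ has a finite positive limit. In the regime of~\cite{EJS2} the rounding in $\lceil qh\rceil$ is negligible, so the new pile has about $pqN$ cards regardless of the shape. When $pq^2N$ is bounded, the size of the new pile depends on the shape, and one has to exclude persistent oscillations.

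We settle all four conjectures, and we find the shape of the random game for every set~$\Lambda$. The idea comes from~\cite{P}. On the Etienne diagram of the ordinary game the rows rotate with different periods. A deviation from the triangle therefore brings cards above holes, and the resulting falls use up energy. In~\cite{P} this is carried over to the random game by dominating it with a deterministic one. Here we build a diagram for the random game itself, in which the rows have random periods, and we balance the energy directly in the stationary regime. No union bound over piles is needed, so no factor $\log N$ appears.

We need some notation. A configuration is a sequence $S=(k_1,k_2,\ldots)$ of integers $k_1\geq k_2\geq\cdots\geq0$ with finite sum~$|S|$. Let $n_g(S)$ be the number of its piles with at least~$g$ cards. For $a>0$, its diagram rescaled to unit area is
\[
\partial_aS(x)=\frac{a}{|S|}\,k_{\lfloor ax\rfloor+1},\qquad x\geq0.
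\]
Put $f(h)=h-\sigma(h)$; both $f$ and $\sigma$ are nondecreasing. For $p=1$ the stable configurations are those of the form $(k,f(k),f^2(k),\ldots)$, see~\cite{EJS1}. Let $S^*=(s_1,s_2,\ldots)$ be the largest of them with at most~$N$ cards. In statements about $N\to\infty$, the set~$\Lambda$ and the numbers $p,q$ may depend on~$N$.

Our first result concerns the deterministic game.

\begin{theo}
\label{t_det}
Let $p=1$. Every recurrent configuration $S=(k_1,k_2,\ldots)$ with $N$ cards satisfies
\begin{equation}
\label{interlace}
|k_1-s_1|\leq s_1-s_2,\qquad s_{j+1}\leq k_j\leq s_{j-1}\quad(j\geq2).
\end{equation}
Consequently, for any choice of recurrent configurations, as $N\to\infty$:
\begin{itemize}
\item[(i)] if $a_N\to\infty$, then $\partial_{a_N}S(x)-\partial_{a_N}S^*(x)\to0$ for every $x>0$;
\item[(ii)] if $\partial_{|S^*|/s_1}S^*$ converges pointwise on $[0,\infty)$ to a continuous function, then $\partial_{N/k_1}S$ converges to the same function.
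\end{itemize}
\end{theo}

Parts (i) and (ii) give the conjecture of~\cite{EJS1} for the two scalings used there: a prescribed sequence $a_N\to\infty$, and rescaling of each diagram to unit height. If the condition $a_N\to\infty$ or the continuity is dropped, the conjecture is false; see Section~\ref{s_fr}.

To describe the random game, define
\[
u(h)=\frac1{p\sigma(h)},\qquad M(k)=\sum_{h=1}^k hu(h),\qquad \Phi_k(g)=\sum_{h=g}^k u(h),
\]
where empty sums are zero, and let $b=\min\{k:M(k)\geq N\}$.

\begin{theo}
\label{t_ran}
There is an absolute constant~$C$ with the following property. For every~$\Lambda$, all $p$ and $N$ with $pN\geq1$, and every stationary measure~$\pi$ of the game,
\begin{equation}
\label{main}
\frac1N\,\E_\pi\sum_{g\geq1}|n_g(S)-\Phi_b(g)|\leq C\Big((pN)^{-1/25}+\Big(\frac bN\Big)^{1/2}\Big).
\end{equation}
\end{theo}

Informally, the diagram looks as if there were $1/(p\sigma(h))$ piles of each size $h\leq b$ and no larger ones. The error tends to zero whenever $pN\to\infty$ and the horizontal scale $N/b$ tends to infinity. For the $q$-proportion rule we get the following.

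\begin{theo}
\label{t_q}
Let $\sigma(h)=\lceil qh\rceil$, and suppose that $pN\to\infty$, $pq\to0$ and $pq^2N\to\gamma\in[0,\infty]$. Let $S$ have a stationary distribution. Then $\partial_{N/b}S\to\phi$ in probability, both in $L^1(0,\infty)$ and uniformly on $[\delta,\infty)$ for each $\delta>0$, where $b$ and~$\phi$ are as follows.
\begin{itemize}
\item[(i)] If $\gamma=\infty$, then $b\sim pqN$ and $\phi(x)=e^{-x}$.
\item[(ii)] If $\gamma=0$, then $b\sim(2pN)^{1/2}$ and $\phi(x)=\max\{1-x/2,0\}$.
\item[(iii)] If $0<\gamma<\infty$, define $\kappa$ by $\int_0^\kappa t\lceil t\rceil^{-1}dt=\gamma$. Then $b\sim\kappa/q$, and $\phi$ is the continuous piecewise linear function that starts at $\phi(0)=1$, has slope $-\gamma\kappa^{-2}\lceil\kappa\phi(x)\rceil$ until it reaches zero, and stays zero afterwards.
\end{itemize}
\end{theo}

These are the three conjectures of~\cite{EJS2}. In case~(i) the condition $pN\to\infty$ is automatic, and $pq\to0$ is assumed in~\cite{EJS2} too. In the other two cases $pq\to0$ is automatic, while $pN\to\infty$ is necessary. We show this in Section~\ref{s_fr}, which also lists some remaining questions.

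\section{Proofs}
\label{s_proofs}

In Section~\ref{s_diagram} we construct the diagram and prove the energy inequality on which all the results rest. Theorems \ref{t_det}, \ref{t_ran} and~\ref{t_q} are then proved in Sections \ref{s_det}, \ref{s_ran} and~\ref{s_q}. The letter~$C$ denotes absolute constants, which may change from line to line.

\subsection{A random Etienne diagram and its properties}
\label{s_diagram}

We begin with a single pile. Give it an array~$\omega$ of independent coins with success probability~$p$, one for each age and each marked level. The fate of a card depends only on the coins at or below its current level. Hence the age $L(h)\geq1$ at which the card initially at level~$h$ is picked is a function of~$\omega$ that does not depend on the initial size $k\geq h$. The size of the pile at age~$j$ is
\[
Z_j(k)=|\{h\leq k:L(h)>j\}|.
\]
This is nondecreasing in~$k$, and it is a Markov chain in~$j$. Write $\mu_h(j)=\Pr[L(h)=j]$, and define
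\begin{align*}
F_j(k)&=\E Z_j(k)=\sum_{h\leq k}\Pr[L(h)>j], & \tau_k(g)&=\sum_{j\geq0}\Pr[Z_j(k)\geq g],\\
G_j(k)&=F_{j-1}(k)-F_j(k)=\sum_{h\leq k}\mu_h(j), & W(k)&=\sum_{j\geq0}F_j(k).
\end{align*}
All four are nondecreasing in~$k$. They are finite, since a nonempty pile loses a card with probability at least~$p$ in each move. Clearly,
\begin{equation}
\label{sums}
\sum_{j\geq1}G_j(k)=k,\qquad \sum_{j\geq1}jG_j(k)=\sum_{g\geq1}\tau_k(g)=W(k).
\end{equation}

\begin{lmm}
\label{l_var}
For every~$k$,
\[
\sum_{j\geq1}\Var\big(Z_{j-1}(k)-Z_j(k)\big)\leq2(1-p)k,\qquad \sum_{j\geq0}\Var Z_j(k)\leq k\tau_k(1).
\]
\end{lmm}

\pf
Regard $(Z_{j-1}-Z_j)_{j\geq1}$, respectively $(Z_j)_{j\geq0}$, as a random vector in~$\ell^2$, and reveal the chain one step at a time. Fix $Z_0,\ldots,Z_i$, and let $v(h)$ be the mean of the vector when the chain is continued from $Z_{i+1}=h$. For $1\leq h\leq k$, the quantity $\|v(h)-v(h-1)\|^2$ equals
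\[
1+\sum_{j\geq1}\mu_h(j)^2\leq2,\quad\mbox{respectively}\quad\sum_{j\geq0}\Pr[L(h)>j]^2\leq\E L(h)\leq\tau_k(1).
\]
A variance is half the mean squared distance between two independent copies. So the conditional variance of $v(Z_{i+1})$ is at most $2$, respectively $\tau_k(1)$, times the conditional variance $p(1-p)\sigma(Z_i)$ of $Z_{i+1}$. Now add up the variances of the martingale increments and use $\E\sum_ip\sigma(Z_i)=k$.
\qed

Next, fix a stationary measure~$\pi$. As in~\cite{EJS2}, we list the piles by age, keeping the empty ones. This is a Markov chain on a countable set, and it has a stationary measure that projects to~$\pi$. Indeed, start it from a $\pi$-distributed configuration whose piles are given ages less than~$N$. A pile survives $j$ moves with probability at most $\Pr[\Bin(j,p)<N]$, which is summable in~$j$. So the laws of the chain are tight, and any limit point of their Ces\`aro means will do.

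Run this stationary chain, together with its coins, for all times $t\in\Z$. Let $B_t$ be the initial size of the pile born at time~$t$, and put $B=B_0$. Note that $B$ is stochastically dominated by $\Bin(N,p)$. Let $\omega_t$ be the array of coins of the pile born at time~$t$, and let $Z^t_j(k)$ be the function $Z_j(k)$ of this array. The coins in~$\omega_t$ are tossed after time~$t$ and are not used by any other pile. Therefore $\omega_t$ is independent of the family formed by $(B_s)_{s\leq t}$ and $(\omega_s)_{s<t}$. In particular,
\begin{equation}
\label{orth}
\begin{minipage}{0.82\textwidth}
if each $V_t$ is a bounded function of $(B_t,\omega_t)$ with $\E[V_t\mid B_t]=0$, then the variables $V_t$ are orthogonal.
\end{minipage}
\end{equation}
Counting the cards at time~$0$ and taking expectations, we obtain a form of Little's law:
\begin{equation}
\label{little}
N=\sum_{j\geq0}Z^{-j}_j(B_{-j}),\qquad N=\E W(B).
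\end{equation}

The diagram is defined as follows. A card whose pile has age~$j$, and which was at level~$h$ when that pile was born, occupies position~$j$ of row~$h$. It advances along its row and returns to position~$0$ after a time with law~$\mu_h$. The cards that return in the same move fill the lowest rows at position~$0$. In the ordinary game $L(h)=h$, and we recover the rotating rows of \cite{E,P}, except that all falls are postponed until position~$0$.

Let $x_h(t)=\1\{B_t\geq h\}$ indicate that a card enters row~$h$ at time~$t$, and put
\[
d_h(j)=\Pr[x_h(0)\neq x_h(j)],\qquad e_h=\sum_{j\geq1}\mu_h(j)d_h(j),\qquad y_h=\sum_{j\geq1}\mu_h(j)x_h(-j).
\]
By stationarity, $d_h$ is even and subadditive on~$\Z$. The number~$e_h$ measures how far row~$h$ is from repeating itself after one turn. Since $x_h(0)\in\{0,1\}$, we have
\begin{equation}
\label{ey}
0\leq y_h\leq1,\qquad\E y_h=\E x_h(0),\qquad e_h=\E|x_h(0)-y_h|.
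\end{equation}

Following~\cite{P}, we give a card an energy that is linear in its row number. In the stationary regime, the energy lost in falls must be supplied by the noise. This gives the next inequality.

\begin{lmm}
\label{l_energy}
Let $H\geq1$ be an integer, $X=B\wedge H$ and $A=\sum_{h\leq H}|x_h(0)-y_h|$. Then
\[
\E A^2\leq4\big(2(1-p)\big)^{1/2}(\E X^2)^{3/4}.
\]
\end{lmm}

\pf
Abbreviate $x_h=x_h(0)$ and $Y=\sum_{h\leq H}y_h$, and consider
\[
T=\sum_{h\leq H}\Big(h-\frac12-X\Big)(y_h-x_h)=\sum_{h\leq H}\Big|h-\frac12-X\Big|\,|y_h-x_h|.
\]
The two sums agree because $x_h=1$ for $h\leq X$ and $x_h=0$ for $X<h\leq H$. Any numbers $\alpha_i\in[0,1]$ satisfy $\sum_{i\geq1}(i-\frac12)\alpha_i\geq\frac12(\sum_i\alpha_i)^2$. Applying this on both sides of~$X$ gives $T\geq A^2/4$. On the other hand, $\sum_{h\leq H}x_h=X$, so (\ref{ey}) gives $\E Y=\E X$ and
\[
\E T=-\E[X(Y-X)]=\E[(H-X)(Y-X)].
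\]

The number of cards that return at time~$0$ from the rows $1,\ldots,H$ is
\[
R=\sum_{j\geq1}\big(Z^{-j}_{j-1}(B_{-j}\wedge H)-Z^{-j}_j(B_{-j}\wedge H)\big),
\]
while $Y=\sum_{j\geq1}G_j(B_{-j}\wedge H)$. By (\ref{orth}), stationarity and Lemma~\ref{l_var}, the difference $\eps=R-Y$ satisfies $\E\eps=0$ and $\E\eps^2\leq2(1-p)\E X$. If $X<H$, then $X=B\geq R$. Hence $(H-X)(Y-X)\leq-(H-X)\eps$ always, and
\[
\E T\leq\E[X\eps]\leq(\E X^2)^{1/2}\big(2(1-p)\E X\big)^{1/2}.
\]
Since $\E X\leq(\E X^2)^{1/2}$, the lemma follows.
\qed

\subsection{Proof of Theorem~\ref{t_det}}
\label{s_det}

Let $\pi$ be the uniform measure on the cycle of~$S$. For $p=1$ the times $L(h)$ are deterministic and $Z_j(k)=f^j(k)$. By Lemma~\ref{l_energy}, almost surely
\begin{equation}
\label{periodic}
x_h(t)=x_h(t-L(h))\qquad\mbox{for all $h$ and $t$.}
\end{equation}
Fix a realization that satisfies (\ref{periodic}) and has configuration~$S$ at time~$0$. Let $B_-=\min_tB_t$ and $B_+=\max_tB_t$. By (\ref{little}), $W(B_-)\leq N\leq W(B_+)$. Here $W(k)$ is the number of cards in the stable configuration with largest pile~$k$, and it is strictly increasing. So $B_-\leq s_1\leq B_+$.

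We claim that
\begin{equation}
\label{onestep}
f(B_+)\leq B_-,\qquad\sigma(B_-)=\sigma(B_+).
\end{equation}
As in the classical argument for the ordinary game \cite{E,GH}, we look for two rows with coprime periods. Put $h=f(B_+)$; we may assume $h\geq1$. Let $h'$ be the highest unmarked level in $[1,B_+]$. A card at level~$h'$ is at level~$h$ one move later, so $h'>h$ and $L(h')=L(h)+1$. Choose $t$ with $B_t=B_+$. By (\ref{periodic}), $x_{h'}=1$ on $t+L(h')\Z$. Since $x_h\geq x_{h'}$, a second use of (\ref{periodic}) shows that $x_h=1$ on $t+L(h')\Z+L(h)\Z=\Z$. Thus $B_-\geq h$. Further, a marked level~$g$ has $L(g)=1$, so $x_g$ is constant and $g\notin(B_-,B_+]$. This proves (\ref{onestep}).

By (\ref{onestep}), for every $j\geq0$,
\[
f^j(B_{-j})\geq f^j(B_-)\geq f^{j+1}(B_+)\geq f^{j+1}(B_{-j-1}).
\]
So the order of the piles by age is also their order by size, and
\[
f^{j-1}(B_-)\leq k_j\leq f^{j-1}(B_+).
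\]
Together with $f(s_1)\leq f(B_+)\leq B_-\leq s_1$, this gives $s_{j+1}\leq k_j\leq s_{j-1}$ for $j\geq2$. Also, $|k_1-s_1|\leq B_+-B_-\leq\sigma(B_+)=\sigma(s_1)=s_1-s_2$. This proves (\ref{interlace}).

We turn to the limit statements. The piles of~$S^*$ have distinct sizes, so there are at most $(2N)^{1/2}$ of them. Since $f(s_1+1)\leq s_1$,
\[
0\leq N-|S^*|<W(s_1+1)-W(s_1)=L(s_1+1)\leq(2N)^{1/2}+1.
\]
Thus $|S^*|\sim N$. The differences $s_j-s_{j+1}=\sigma(s_j)$ are nonincreasing, whence $N\geq(s_{j-1}-s_j)j(j-1)/2$. By (\ref{interlace}),
\[
|k_j-s_j|\leq s_{j-1}-s_j\leq\frac{2N}{j(j-1)}\qquad(j\geq2).
\]
Taking $j=\lfloor a_Nx\rfloor+1$ and noting that $\partial_{a_N}S^*(x)\leq1/x$, we obtain~(i).

In~(ii), monotone functions converge to a continuous limit that vanishes at infinity, so they converge uniformly. Their jumps then tend to zero, and in particular $s_1-s_2=o(s_1)$. By (\ref{interlace}), $\max_j|k_j-s_j|=o(s_1)$. Hence $k_1\sim s_1$ and $N/k_1\sim|S^*|/s_1$, and (ii) follows.
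\qed

\subsection{Proof of Theorem~\ref{t_ran}}
\label{s_ran}

Put $\nu=pN\geq1$. The proof has four steps:
\begin{itemize}
\item Lemma~\ref{l_green} compares $\tau_k$ and $W$ with the explicit functions $\Phi_k$ and~$M$;
\item by Lemma~\ref{l_energy}, a typical row almost repeats itself after one turn. Nearby rows have almost the same content but different periods, so they are almost invariant under other time shifts too (Lemma~\ref{l_shear});
\item it follows that $B_{-j}$ can be replaced by $B_0$ in the count of cards (\ref{little}), so that $W(B)$ is close to~$N$ (Lemmas \ref{l_sum} and~\ref{l_conc});
\item we finish by comparing the game with a system of independent piles, all born with size~$b$.
\end{itemize}

Since $u$ is nonincreasing, so is its weighted average $2M(k)/(k(k+1))$. Using also $\sigma(h)\leq h$, we obtain
\begin{equation}
\label{Mfacts}
\frac{M(k)}{k^2}\mbox{ is nonincreasing},\qquad k\leq M(k)\leq\frac{k^2}p,\qquad k^2u(k)\leq2M(k).
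\end{equation}
In particular, $\nu^{1/2}\leq b\leq N$. If $b\geq2$, then $M(b)\leq4M(b-1)<4N$, and if $b=1$, then $M(b)=1/p\leq N$. Therefore
\begin{equation}
\label{Mb}
M(b)\leq4N,\qquad0\leq M(b)-N\leq bu(b)\leq8N\nu^{-1/2}.
\end{equation}

\begin{lmm}
\label{l_green}
For $1\leq g\leq k$,
\begin{equation}
\label{green}
\Phi_k(g)-\log\frac{\sigma(k)}{\sigma(g)}\leq\tau_k(g)\leq\Phi_k(g)+\1\{g>1\}.
\end{equation}
Moreover,
\begin{equation}
\label{green2}
\sum_{g\geq1}|\tau_k(g)-\Phi_k(g)|\leq Ck^{3/4}M(k)^{1/4},\qquad C^{-1}M(k)\leq W(k)\leq2M(k).
\end{equation}
\end{lmm}

\pf
Write $Z_j=Z_j(k)$. For $1\leq m\leq k$, let $\theta_m=\min\{j:Z_j<m\}$, and let $o_m=m-1-Z_{\theta_m}$ be the overshoot. We claim that
\begin{equation}
\label{overshoot}
\E o_m\leq p\sigma(m-1).
\end{equation}
In a move from a size at least~$m$, first toss the coins at levels $m$ and above, and suppose that $z$ of the cards there stay. Then toss the $\sigma(m-1)$ lower coins one by one. The size drops below~$m$ exactly when at least $z$ of them succeed, and the overshoot is then the number of successes after the first~$z$. Its conditional mean is at most $p\sigma(m-1)$, which proves (\ref{overshoot}).

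Given the past, $Z_j-Z_{j+1}$ has mean $p\sigma(Z_j)$. Hence
\[
\tau_k(g)=\E\sum_{j<\theta_g}(Z_j-Z_{j+1})u(Z_j)=\E\sum_{h=g}^ku(Z_{\theta_h-1})+\E[o_gu(Z_{\theta_g-1})].
\]
As $Z_{\theta_h-1}\geq h$, the upper bound in (\ref{green}) follows from (\ref{overshoot}). For the lower bound, write $u(h)-u(Z_{\theta_h-1})$ as the sum of $u(m-1)-u(m)$ over $h<m\leq Z_{\theta_h-1}$. A given~$m$ occurs only if $Z_{\theta_m}<h<m$, so for at most $o_m$ values of~$h$. Thus
\[
\Phi_k(g)-\tau_k(g)\leq\sum_{m=g+1}^k\big(u(m-1)-u(m)\big)\E o_m\leq\sum_{m=g+1}^k\Big(1-\frac{\sigma(m-1)}{\sigma(m)}\Big)\leq\log\frac{\sigma(k)}{\sigma(g)}.
\]

Next, $\sigma(k)/\sigma(g)\leq(k/g)\cdot gu(g)$ and $\sum_{g\leq k}\log(k/g)\leq k$. By (\ref{green}) and Jensen's inequality, the sum in (\ref{green2}) is at most
\[
2k+k\log\frac{M(k)}k\leq Ck^{3/4}M(k)^{1/4}.
\]
Finally, $\sum_g\Phi_k(g)=M(k)$. So $W(k)\leq M(k)+k\leq2M(k)$. Since $k\leq W(k)$, we also have $M(k)\leq W(k)+CW(k)^{3/4}M(k)^{1/4}$, which implies $M(k)\leq CW(k)$.
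\qed

By (\ref{little}), (\ref{Mb}) and (\ref{green2}),
\begin{equation}
\label{MB}
\E M(B)\leq CN,\qquad|W(b)-N|\leq C\big(N\nu^{-1/2}+N^{1/4}b^{3/4}\big).
\end{equation}

For an interval of rows $I=\{a+1,\ldots,H\}$, put
\[
d_I(j)=\sum_{h\in I}d_h(j),\qquad e_I=\sum_{h\in I}e_h,\qquad\beta_I=\Pr[B>a].
\]
The next lemma uses the difference between the periods. It is a quantitative version of the proof of (\ref{onestep}).

\begin{lmm}
\label{l_shear}
For all integers $j\geq0$ and $m\geq1$,
\[
d_I(j)\leq4me_I+2\Big(\frac jm+1\Big)p\sigma(H)\beta_I.
\]
\end{lmm}

\pf
We first show that, for all integers $m,r\geq0$,
\begin{equation}
\label{shear}
d_I(mr)\leq2me_I+2rp\sigma(H)\beta_I.
\end{equation}
Let $X=B\wedge H$, and set $x_\infty\equiv0$ and $d_\infty\equiv0$. Take $h\in I$ and $h'\in\{h,\ldots,H\}\cup\{\infty\}$. At any given time, $x_h$ and $x_{h'}$ differ with probability $\Pr[h\leq X<h']$. By subadditivity, for every $i\geq1$,
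\begin{align}
d_h(mr)&\leq d_h(mi)+d_h(m(i+r))\nonumber\\
&\leq md_h(i)+md_{h'}(i+r)+2\Pr[h\leq X<h'].\label{tworows}
\end{align}
Run an auxiliary pile of~$H$ cards, independent of the game, for $r$ moves. Let $U_h$ be the initial level of the card that ends at level~$h$, with $U_h=\infty$ if there is no such card. Multiply (\ref{tworows}) by $\mu_h(i)\Pr[U_h=h']$, and sum over $i$, $h'$ and $h\in I$.

The left-hand side gives $d_I(mr)$, and the first term on the right gives~$me_I$. A card now at level~$h$ is picked after a further time with law~$\mu_h$, so for $h'\in I$
\[
\sum_{h\in I}\Pr[U_h=h']\,\mu_h(i)\leq\mu_{h'}(i+r).
\]
Hence the second term gives at most~$me_I$. The third term gives twice the mean number of $h\in I$ with $h\leq X<U_h$. If $X\leq a$, there are none. If $X=k>a$, these~$h$ satisfy $Z_r(k)<h\leq k$, where $Z_r$ refers to the auxiliary pile. Their mean number is at most $\E(k-Z_r(k))\leq rp\sigma(H)$. This proves (\ref{shear}).

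Now write $j=mr+r'$ with $0\leq r'<m$. Use $d_I(j)\leq d_I(mr)+d_I(r')$, and apply (\ref{shear}) to the pairs $(m,r)$ and $(r',1)$.
\qed

\begin{lmm}
\label{l_sum}
For every integer $K\geq1$,
\[
\sum_{h\leq K}\sum_{j\geq0}\Pr[L(h)>j]\,d_h(j)\leq C\Big(N\nu^{-1/17}+N^{1/4}\big(\E(B\wedge K)\big)^{3/4}\Big).
\]
\end{lmm}

\pf
For $h>6\nu$ we have $d_h(j)\leq2\Pr[B\geq h]\leq2(e\nu/h)^h\leq2^{1-h}$. Also, $\E L(h)\leq\tau_h(1)\leq h/p$ by (\ref{green}). So these rows contribute at most $4/p=4N/\nu$.

Divide the rows $h\leq K\wedge6\nu$ into blocks according to the value of the pair $(\lfloor\log_2h\rfloor,\lfloor\log_2\sigma(h)\rfloor)$. Both entries are nondecreasing in~$h$, so the blocks are intervals and there are at most $1+2\log_2(6\nu)$ of them. Fix a block $I=\{a+1,\ldots,H\}$, and let $\Delta_I$ be its contribution. Note that $h>H/2$ and $u(h)\leq2u(H)$ for $h\in I$.

We claim that, for $a\leq k'<k\leq H$,
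\begin{equation}
\label{lip}
F_j(k)-F_j(k')\leq G_{j+1}(H)\big(2u(H)(k-k')+1\big).
\end{equation}
Let $Z_i=Z_i(k)$, and let $\theta$ be the first~$i$ with $Z_i\leq k'$. By the Markov property, $F_j(Z_i)-F_j(Z_{i+1})$ has conditional mean $G_{j+1}(Z_i)\leq G_{j+1}(H)$. Therefore
\[
F_j(k)-F_j(k')\leq F_j(k)-\E F_j(Z_\theta)\leq G_{j+1}(H)\,\E\theta.
\]
Since $\E\theta=\tau_k(k'+1)$, the claim follows from (\ref{green}).

Let $\hat B_t$ be the point of $[a,H]$ nearest to~$B_t$. Then
\[
\sum_{h\in I}\Pr[L(h)>j]\,d_h(j)=\E|F_j(\hat B_0)-F_j(\hat B_j)|,\qquad d_I(j)=\E|\hat B_0-\hat B_j|,
\]
and $\Pr[\hat B_0\neq\hat B_j]\leq2\beta_I$. By (\ref{lip}), Lemma~\ref{l_shear} and (\ref{sums}), for any $m\geq1$,
\begin{align}
\Delta_I&\leq\sum_{j\geq0}G_{j+1}(H)\big(2u(H)d_I(j)+2\beta_I\big)\nonumber\\
&\leq8mHu(H)e_I+\frac{4W(H)\beta_I}m+6H\beta_I.\label{block}
\end{align}

Put $X=B\wedge H$ and $z=N/M(H)$. By (\ref{Mfacts}), $M(B)\geq M(H)X^2/H^2$. So (\ref{MB}) gives
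\[
\E X^2\leq CH^2z,\qquad\beta_I\leq\Pr[X>H/2]\leq Cz.
\]
By (\ref{ey}), $e_h=2\E(x_h(0)-y_h)^+$, and for $h\in I$ this positive part vanishes unless $B>a$. Hence, by the Cauchy--Schwarz inequality and Lemma~\ref{l_energy},
\[
e_I\leq2\E[A\1\{B>a\}]\leq C(H^2z)^{3/8}z^{1/2}.
\]
By (\ref{Mfacts}), $Hu(H)\leq2M(H)/H=2N/(Hz)$ and $H^2z\geq\nu$. The first term in (\ref{block}) is thus at most $CmN(H^2z)^{-1/8}\leq CmN\nu^{-1/8}$. The second is at most $CN/m$ by (\ref{green2}). Choosing $m=\lceil\nu^{1/16}\rceil$, we get
\[
\Delta_I\leq CN\nu^{-1/16}+6H\beta_I.
\]

The terms $CN\nu^{-1/16}$ add up over the blocks to at most $CN\nu^{-1/17}$. To sum the terms $H\beta_I$, let $D$ be a power of~$2$. We have $\sigma(2D)/\sigma(D)\leq2Du(D)\leq4M(D)/D$. So the number of blocks inside $[D,2D)$ is at most
\[
2+\log_2\frac{4M(D)}D\leq C\Big(\frac{M(D)}D\Big)^{1/4}.
\]
Each of them has $H\beta_I\leq2D\,\Pr[B\wedge K\geq D]$. Summing over powers of~$2$, we obtain
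\[
\sum_IH\beta_I\leq C\,\E\sum_{D\leq B\wedge K}D^{3/4}M(D)^{1/4}\leq C\,\E\big[(B\wedge K)^{3/4}M(B)^{1/4}\big].
\]
H\"older's inequality and (\ref{MB}) complete the proof.
\qed

\begin{lmm}
\label{l_conc}
We have $\E|W(B)-W(b)|\leq C\big(N\nu^{-1/25}+(bN)^{1/2}\big)$.
\end{lmm}

\pf
The number of cards in the rows $1,\ldots,K$ at time~$0$ is
\[
N_K=\sum_{j\geq0}Z^{-j}_j(B_{-j}\wedge K).
\]
Compare it with $N'_K=\sum_{j\geq0}F_j(B_{-j}\wedge K)$. For any $w>0$, splitting the sum at $h=w$ gives $\Phi_k(1)\leq w/p+M(k)/w$. So $\tau_k(1)\leq2(M(k)/p)^{1/2}$ by (\ref{green}). Using (\ref{orth}), Lemma~\ref{l_var}, (\ref{MB}) and $\E B^2\leq2\nu^2$, we find
\[
\E(N_K-N'_K)^2\leq\E[B\tau_B(1)]\leq C\nu(N/p)^{1/2}\leq CN^{3/2}.
\]
On the other hand,
\[
N'_K-W(B\wedge K)=\sum_{h\leq K}\sum_{j\geq0}\Pr[L(h)>j]\big(x_h(-j)-x_h(0)\big).
\]
Since $N^{3/4}\leq N\nu^{-1/17}$, Lemma~\ref{l_sum} yields
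\begin{equation}
\label{count}
\E|N_K-W(B\wedge K)|\leq C\Big(N\nu^{-1/17}+N^{1/4}\big(\E(B\wedge K)\big)^{3/4}\Big).
\end{equation}

We use (\ref{count}) twice. First take $K=b$. If $B>b$, then the newest pile alone has $B-b$ cards in rows above~$b$, so
\[
B-b\leq N-N_b\leq|N-W(b)|+|N_b-W(B\wedge b)|.
\]
By (\ref{MB}), (\ref{count}) and $b\leq N$, this implies
\[
\E B\leq C\big(N\nu^{-1/17}+N^{1/4}b^{3/4}\big).
\]
Now take $K=N$, so that $N_K=N$ and $B\wedge K=B$. Substituting the last bound into (\ref{count}) gives
\[
\E|N-W(B)|\leq CN\big(\nu^{-3/68}+(b/N)^{9/16}\big).
\]
Since $3/68>1/25$ and $9/16>1/2$, the lemma follows from (\ref{MB}).
\qed

We can now prove (\ref{main}). For the configuration~$S$ at time~$0$,
\[
n_g(S)=\sum_{j\geq0}\1\{Z^{-j}_j(B_{-j})\geq g\}.
\]
Define $n'_g$ by the same formula with every $B_{-j}$ replaced by~$b$. Recall that $Z_j(k)$ is nondecreasing in~$k$ and that $\omega_{-j}$ is independent of~$B_{-j}$. Therefore
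\begin{align*}
\E\sum_g|n_g(S)-n'_g|&\leq\sum_j\E|Z^{-j}_j(B_{-j})-Z^{-j}_j(b)|\\
&=\sum_j\E|F_j(B)-F_j(b)|=\E|W(B)-W(b)|.
\end{align*}
The variable $n'_g$ is a sum of independent indicators, has mean $\tau_b(g)$, and vanishes for $g>b$. So
\[
\E\sum_g|n'_g-\tau_b(g)|\leq\sum_{g\leq b}\tau_b(g)^{1/2}\leq(bW(b))^{1/2}\leq C(bN)^{1/2}.
\]
Lastly, $\sum_g|\tau_b(g)-\Phi_b(g)|\leq Cb^{3/4}N^{1/4}\leq C(bN)^{1/2}$ by (\ref{Mb}) and (\ref{green2}). Adding these three bounds and applying Lemma~\ref{l_conc} proves Theorem~\ref{t_ran}.
\qed

\subsection{Proof of Theorem~\ref{t_q}}
\label{s_q}

We have $b\geq(pN)^{1/2}\to\infty$, and $M(b)\sim N$ by (\ref{Mb}). Put $\kappa_N=qb$, and consider a subsequence along which $\kappa_N\to\kappa\in[0,\infty]$. For $0<t\leq1$ let
\[
w_0(t)=1,\qquad w_\kappa(t)=\frac{1+\kappa}{\lceil\kappa t\rceil}\quad(0<\kappa<\infty),\qquad w_\infty(t)=\frac1t.
\]
In all cases $0<tw_\kappa(t)\leq2$. For almost every~$t$,
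\[
(1+\kappa_N)\,p\,u(\lceil bt\rceil)=w_{\kappa_N}(\lceil bt\rceil/b)\to w_\kappa(t).
\]
Let $c_\kappa=\int_0^1tw_\kappa(t)\,dt$. By dominated convergence and $M(b)\sim N$,
\begin{equation}
\label{limits}
\frac{(1+\kappa_N)pN}{b^2}\to c_\kappa,\qquad\frac{(1+\kappa_N)p}b\,\Phi_b(\lceil bt\rceil)\to\int_t^1w_\kappa(s)\,ds.
\end{equation}
The first relation gives $pq^2N\sim c_\kappa\kappa_N^2/(1+\kappa_N)$. Hence $\gamma=\int_0^\kappa t\lceil t\rceil^{-1}dt$, also when $\kappa$ is $0$ or~$\infty$. This determines~$\kappa$, so the whole sequence $\kappa_N$ converges. Since $c_0=1/2$ and $c_\infty=1$, we get the stated asymptotics of~$b$. We also get $b/N\sim(p/b+pq)/c_\kappa\to0$, so the right-hand side of (\ref{main}) tends to zero.

By (\ref{limits}), $(b/N)\Phi_b(\lceil bt\rceil)$ converges for each $t>0$ to
\[
\psi(t)=c_\kappa^{-1}\int_{t\wedge1}^1w_\kappa(s)\,ds.
\]
Its integral is $M(b)/N$, which tends to $1=\int_0^\infty\psi$. By Scheff\'e's lemma the convergence holds in~$L^1$, and Theorem~\ref{t_ran} gives
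\[
\E\int_0^\infty\Big|\frac bN\,n_{\lceil bt\rceil}(S)-\psi(t)\Big|\,dt\to0.
\]
Let $\phi$ be the inverse of the restriction of~$\psi$ to $(0,1]$, extended by zero. The last integral is the area between the graphs of $\partial_{N/b}S$ and~$\phi$. This proves convergence in~$L^1$. Uniform convergence on $[\delta,\infty)$ follows because both functions are monotone and $\phi$ is uniformly continuous. Finally, $\phi(0)=1$, and $\phi'=-c_\kappa/w_\kappa(\phi)$ almost everywhere on $\{\phi>0\}$. For $0<\kappa<\infty$ we have $c_\kappa/(1+\kappa)=\gamma/\kappa^2$. This gives the three shapes in the statement.
\qed

\section{Final remarks}
\label{s_fr}

The provisos in Theorem~\ref{t_det} (i) and (ii) cannot be omitted. Let $\Lambda=\{1,\ldots,i\}$ with $i=\lfloor2N/5\rfloor+1$. A configuration $(k_1,k_2)$ with $0<k_2\leq i<k_1\leq2i$ moves to $(k_2+i,k_1-i)$ and then back, so it is recurrent. The stable configuration is $(0.7N,0.3N)+O(1)$. Rescaled to unit height and area, it converges to the step function equal to~$1$ on $[0,0.7]$, to $3/7$ on $(0.7,1.4]$ and to~$0$ afterwards. The recurrent configurations $(0.8N,0.2N)+O(1)$ give the value $1/4$ on $(0.8,1.6)$ instead. So the conjecture of~\cite{EJS1} fails when it is read with no restriction on the scaling or on the limit.

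The condition $pN\to\infty$ in Theorem~\ref{t_q} cannot be omitted either. Suppose that $pN$ is bounded along a subsequence. We have $W(k)\leq k\tau_k(1)\leq k^2/p$ and $\E B^3=O(pN)$. So the mean number of cards in piles larger than~$t$ is at most
\[
\E[W(B)\1\{B>t\}]\leq\frac{\E B^3}{pt}=O(N/t).
\]
If the vertical scale $N/a_N$ tends to infinity, then $\partial_{a_N}S(x)\to0$ in probability for each $x>0$. If it stays bounded, then the possible values of $\partial_{a_N}S$ are separated by gaps that do not shrink. In neither case is there a nonzero continuous limit shape.

We have not tried to optimize the exponent $1/25$ in Theorem~\ref{t_ran}, and we do not know the best exponent that is valid for all~$\Lambda$. For $\Lambda=\{1\}$ and fixed~$p$, the theorem of~\cite{P} also controls the largest pile and has a stretched exponential error probability; Theorem~\ref{t_ran} gives neither. It would be interesting to find the exact conditions on $\Lambda$ and~$p$ under which the largest pile has size $(1+o(1))b$.

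\begin{thebibliography}{99}

\bibitem{AD} E.~Akin, M.~Davis (1985) Bulgarian solitaire. {\it Amer. Math. Monthly} {\bf 92}, 237--250.

\bibitem{Br} J.~Brandt (1982) Cycles of partitions. {\it Proc. Amer. Math. Soc.} {\bf 85}, 483--486.

\bibitem{EJS0} K.~Eriksson, M.~Jonsson, J.~Sj\"ostrand (2013) The limit shape of a stochastic Bulgarian solitaire. arXiv:1309.2846.

\bibitem{EJS2} K.~Eriksson, M.~Jonsson, J.~Sj\"ostrand (2018) An exponential limit shape of random $q$-proportion Bulgarian solitaire. {\it Integers} {\bf 18}. We refer to the version arXiv:1703.07102.

\bibitem{EJS1} K.~Eriksson, M.~Jonsson, J.~Sj\"ostrand (2020) Limit shapes of stable and recurrent configurations of a generalized Bulgarian solitaire. {\it Online J. Anal. Comb.} {\bf 15}. We refer to the version arXiv:1703.07099.

\bibitem{E} G.~Etienne (1991) Tableaux de Young et solitaire bulgare. {\it J. Combin. Theory Ser.~A} {\bf 58}, 181--197.

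\bibitem{GH} J.R.~Griggs, C.-C.~Ho (1998) The cycling of partitions and compositions under repeated shifts. {\it Adv. Appl. Math.} {\bf 21}, 205--227.

\bibitem{O} J.S.~Olson (2016) Variants of Bulgarian solitaire. {\it Integers} {\bf 16}, A8.

\bibitem{P} S.~Popov (2005) Random Bulgarian solitaire. {\it Random Structures Algorithms} {\bf 27}, 310--330.

\end{thebibliography}

\end{document}
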